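# Gallai's partition theorem fails for every modulus greater than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallai proved that every graph has a vertex partition into two induced subgraphs with all degrees even. In 1994, Caro, Krasikov and Roditty asked whether, for each $q$, every graph has a vertex partition into boundedly many induced subgraphs with all degrees divisible by $q$. We show that the answer is negative for every $q\ge3$: for all large $n$, some $n$-vertex graph needs more than $\frac1{20}\log_2 n$ parts, even if the parts may overlap. We also determine all congruence conditions on the degrees that can always be met with boundedly many parts. They are exactly those implied by Gallai's theorem.

## 1. Introduction

Graphs are finite and simple. For a vertex $v$ and a vertex set $S$, write $d_S(v)=|N(v)\cap S|$. Call $S$ **$q$-divisible** if $q\mid d_S(v)$ for every $v\in S$. Single vertices are $q$-divisible, so every graph has a partition into $q$-divisible sets. Let $p_q(n)$ be the least $k$ such that every $n$-vertex graph has such a partition with at most $k$ parts.

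Gallai's theorem [6, Problem 5.17] says that $p_2(n)\le2$. Caro, Krasikov and Roditty [2] asked whether it extends to other moduli.

**Problem.** Is $p_q(n)$ bounded by a function of $q$ alone?

### Previous results

Scott [7] posed a version of the problem for random graphs. Ferber, Hardiman and Krivelevich [4] solved that version, showing that $q+1$ parts suffice for $G(n,1/2)$ with high probability.

Balister, Powierski, Scott and Tan [1] proved that, for $q\ge3$, the number of partitions of $G(n,1/2)$ into $q$ such parts is asymptotically Poisson. Thus $q+1$ is optimal for random graphs, and $p_q(n)\ge q+1$ for large $n$. They describe the problem for arbitrary graphs as "very much open". I know of no earlier lower bound larger than $q+1$, and of no $q\ge3$ for which the problem had been decided.

### New results

We settle the problem for every modulus.

**Theorem 1.** Let $q\ge3$.

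1. For all sufficiently large $n$, there is an $n$-vertex graph whose vertex set is not a union of at most $\frac1{20}\log_2 n$ sets that are $q$-divisible. In particular,
$$p_q(n)>\tfrac1{20}\log_2 n .$$
2. For every $k\ge1$, there are arbitrarily large graphs with the following property. In every partition into $k$ classes, at least a $3^{-k}/8$ fraction of the vertices have degree not divisible by $q$ inside their own class.

Part 2 shows that boundedly many classes do not suffice even if $o(n)$ exceptional vertices are allowed.

We can also force a prescribed residue to occur. Write $2\mathbb Z_q=\{2u:u\in\mathbb Z_q\}$. This is all of $\mathbb Z_q$ when $q$ is odd, and the set of even residues when $q$ is even.

**Theorem 2.** Let $q\ge2$, $\rho\in2\mathbb Z_q$ and $k\ge1$. There is a graph with $O_q(k^8q^{12k})$ vertices such that, for any vertex sets $V_1,\dots,V_k$, some vertex $v$ satisfies
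$$d_{V_c}(v)\equiv\begin{cases}\rho&\text{if }v\in V_c,\\0&\text{if }v\notin V_c\end{cases}\pmod q\qquad(c=1,\dots,k).$$

**Corollary 3.** For $q\ge2$ and $R\subseteq\mathbb Z_q$, the following are equivalent.

- There is a $k$ such that every graph has a vertex partition into at most $k$ induced subgraphs whose degrees all lie in $R$ modulo $q$.
- $R\supseteq2\mathbb Z_q$.

When they hold, $k=2$ suffices.

*Proof.* If $R\supseteq2\mathbb Z_q$, use Gallai's theorem. Otherwise apply Theorem 2 with $\rho\in2\mathbb Z_q\setminus R$. ∎

For example, no bounded number of classes suffices even to avoid degrees congruent to $2$ modulo $100$.

### The method

We adapt the weighted counting method that Gutin, Hao and Zhou [5] used to find large induced subgraphs with prescribed degree parities. They weight each solution by $x^{\text{size}}$ and expand the congruence conditions in characters. They then re-sum into an exact formula whose terms cannot cancel, and choose $x$ suitably.

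We use this scheme to count obstructions instead of solutions. In our graphs the vertices are themselves configurations of variable size. Lemma 6 gives an exact formula for a weighted count of configurations that defeat a given partition. In that formula the trivial character has a pole at $x=1$, while every other term has real part bounded below independently of $x$.

The re-summation in [5] relies on the handshake lemma, which makes a quadratic term vanish modulo $2$. The handshake lemma also shows that a symmetric integer matrix with even row sums has even trace. Our construction starts from the failure of the corresponding statement modulo every $q\ge3$.

Expansions in roots of unity were also used for the random version of the problem in [1, 4]. Placing independent random structures on the lines of a finite geometry, as in Section 5, is a standard device in Ramsey theory.

## 2. A general statement

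Fix $q\ge2$, and put $\omega=e^{2\pi\sqrt{-1}/q}$ and $r=q+1$.

A **test function** is a function $w:\mathbb Z_q\to[0,1]$ with $w(0)=1$ that can be written as
$$w(u)=\sum_{t\in\mathbb Z_q}\widehat w(t)\,\omega^{tu}\qquad\text{with all }\widehat w(t)\ge0 .$$
Its **mean** is $\widehat w(0)$.

**Theorem 4.** Let $w$ be a test function with mean $\alpha\in(0,1/2]$. Let $b\in\{1,\dots,q\}$ and $k\ge1$. There is a nonempty graph with $O_{q,\alpha}(k^8\alpha^{-12k})$ vertices such that, for any vertex sets $V_1,\dots,V_k$, at least an $\alpha^k/8$ fraction of the vertices $v$ satisfy
$$w\bigl(d_{V_c}(v)+2b\cdot\mathbf 1[v\in V_c]\bigr)>0\qquad\text{for all }c=1,\dots,k. \tag{1}$$
For fixed $w,b,k$, there are also arbitrarily large graphs with this property.

We first deduce the main theorems.

*Proof of Theorem 1.* Every $q\ge3$ is divisible by $4$ or by an odd prime, and both assertions pass from a modulus to its multiples. So we may assume that $q=4$ or that $q$ is odd. We construct a test function with $w(2)=0$ and mean in $[1/3,1/2]$.

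For $q=4$, take $w(u)=\frac12(1+\cos(\pi u/2))$.

For odd $q$, put $\kappa=\cos(\pi/q)\in[1/2,1)$. Choose $t$ with $2t\equiv(q-1)/2\pmod q$, and take
$$w(u)=\frac{\kappa+\cos(2\pi tu/q)}{1+\kappa}.$$
Every $q$th root of unity has real part at least $-\kappa$, so $0\le w\le1$. Also $w(0)=1$, and $w(2)=0$ because $\cos(\pi-\pi/q)=-\kappa$. The Fourier coefficients are nonnegative. Since $t\not\equiv0$, the mean is $\kappa/(1+\kappa)\in[1/3,1/2]$.

Apply Theorem 4 with this $w$ and $b=1$. If $v$ satisfies (1) and $v\in V_c$, then $q\nmid d_{V_c}(v)$, since $w(2)=0$. This proves part 2. It also shows that $k$ sets that are $q$-divisible cannot cover the graph, which has $O_q(k^83^{12k})$ vertices.

For part 1, take $k=\lfloor\frac1{20}\log_2n\rfloor$. Since $3^{12}<2^{20}$, the graph has at most $n$ vertices when $n$ is large. Add isolated vertices to reach exactly $n$. A cover of the enlarged graph by $q$-divisible sets would restrict to such a cover of the original graph. ∎

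*Proof of Theorem 2.* Let $w$ be the indicator function of $0$. All its Fourier coefficients equal $1/q$. Apply Theorem 4 with $b$ chosen so that $2b\equiv-\rho\pmod q$. ∎

Sections 3–5 prove Theorem 4. Throughout them, $w,\alpha,b,k$ are fixed.

## 3. Graphs of words

Let $\pi$ be the permutation of $\{1,\dots,r\}$ that exchanges $1$ and $2$ and fixes everything else. Define an $r\times r$ matrix by
$$a_{ij}=\begin{cases}0&\text{if }j=\pi(i),\\1&\text{otherwise.}\end{cases}$$
This matrix is symmetric, each row and column has sum $q$, and its trace is $2$. For $q=3$ it is
$$\begin{pmatrix}1&0&1&1\\0&1&1&1\\1&1&0&1\\1&1&1&0\end{pmatrix}.$$

Let $X$ be a finite set of *points*. An **array of length $m$** is a table $e=(e_{s,i})$ of points, where $1\le s\le m$ and $1\le i\le r$. It is a **word** if its $mr$ entries are distinct. In a word, the point $e_{s,i}$ is said to have **role** $i$.

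A family $\mathcal F$ of words is **admissible** if every word has length congruent to $b$ modulo $q$, and any two words share at most one point. Such a family defines a graph $G(\mathcal F)$ with vertex set $\mathcal F$. Two distinct words are adjacent if they share a point that has role $i$ in one and role $j$ in the other, with $a_{ij}=1$. Adjacency is symmetric because the matrix is symmetric.

A **profile** on $X$ is a tuple $h=(h_1,\dots,h_r)$ of maps $h_i:X\to\mathbb Z_q^k$ such that
$$h_1(p)+\dots+h_r(p)=0\qquad\text{for every }p\in X. \tag{2}$$
There are at most $q^{rk|X|}$ profiles. For an array $e$, put
$$h(e)=\sum_{s,i}h_i(e_{s,i})\in\mathbb Z_q^k .$$

The next lemma shows that one profile describes all the degrees into $k$ given sets, however many words there are.

**Lemma 5.** Let $\mathcal F$ be admissible and let $V_1,\dots,V_k\subseteq\mathcal F$. There is a profile $h$ such that, in $G(\mathcal F)$,
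$$h(e)_c\equiv d_{V_c}(e)+2b\cdot\mathbf 1[e\in V_c]\pmod q$$
for every $e\in\mathcal F$ and every $c$.

*Proof.* Let $g_{c,j}(p)$ be the number of words in $V_c$ that contain $p$ in role $j$. Define
$$h_i(p)_c=\sum_{j=1}^r a_{ij}\,g_{c,j}(p)\pmod q .$$
Every column of the matrix has sum $q$, so (2) holds.

Write $i(e,p)$ for the role of $p$ in $e$, and $e\cap f$ for the set of points common to $e$ and $f$. By definition,
$$h(e)_c\equiv\sum_{f\in V_c}\ \sum_{p\in e\cap f}a_{i(e,p),\,i(f,p)}\pmod q.$$
If $f\ne e$, the inner sum has at most one term. It equals $1$ if $e$ and $f$ are adjacent, and $0$ otherwise. If $f=e$ has length $m$, the inner sum is $m\sum_i a_{ii}=2m\equiv2b\pmod q$. ∎

## 4. The weighted counting formula

For $u,t\in\mathbb Z_q^k$, put $W(u)=\prod_c w(u_c)$ and $\widehat W(t)=\prod_c\widehat w(t_c)$. Then $0\le W\le1$, and
$$W(u)=\sum_t\widehat W(t)\,\omega^{t\cdot u},\qquad \widehat W(t)\ge0,\qquad\sum_t\widehat W(t)=1,\qquad\widehat W(0)=\alpha^k. \tag{3}$$

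Let $h$ be a profile on a nonempty finite set $Y$. Let $E_m$ be a random array of length $m$ whose entries are independent and uniform in $Y$. For $0<x<1$, define
$$M_h(x)=\sum_{j\ge0}x^j\;\mathbb E\,W\bigl(h(E_{b+qj})\bigr).$$
For $t\in\mathbb Z_q^k$, define
$$z_t=\prod_{i=1}^r\ \mathbb E_{p\in Y}\,\omega^{t\cdot h_i(p)} .$$

**Lemma 6.** For every profile $h$ and every $0<x<1$,
$$M_h(x)=\sum_{t\in\mathbb Z_q^k}\widehat W(t)\,\frac{z_t^{\,b}}{1-xz_t^{\,q}}\ \ge\ \frac{\alpha^k}{1-x}-rq .$$

*Proof.* By independence, $\mathbb E\,\omega^{t\cdot h(E_m)}=z_t^m$. Since $|z_t|\le1$, the identity follows by expanding $W$ as in (3) and summing a geometric series.

For the inequality, fix $t$ and write
$$z=z_t,\qquad \xi_i(p)=\omega^{t\cdot h_i(p)},\qquad\mu_i=\mathbb E_p\,\xi_i(p).$$
We first show that
$$|1-z|\le rq\,(1-|z|). \tag{4}$$

Let $p_0,p_1,\dots,p_r$ be independent uniform points of $Y$. By (2), $\prod_i\xi_i(p_0)=1$. All the $\xi_i$ have modulus one, so
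$$|1-z|=\Bigl|\mathbb E\Bigl[\prod_i\xi_i(p_0)-\prod_i\xi_i(p_i)\Bigr]\Bigr|\le\sum_{i=1}^r\mathbb E\,|\xi_i(p_0)-\xi_i(p_i)| .$$
Distinct $q$th roots of unity are at distance at least $2\sin(\pi/q)\ge4/q$. Hence
$$\mathbb E\,|\xi_i(p_0)-\xi_i(p_i)|\le\frac q4\,\mathbb E\,|\xi_i(p_0)-\xi_i(p_i)|^2=\frac q2\,(1-|\mu_i|^2)\le q\,(1-|\mu_i|).$$
Since $|z|\le|\mu_i|$, summing over $i$ proves (4).

From (4) and $1\le b\le q$ we obtain
$$|1-z^b|\le|1-z|\sum_{l=0}^{b-1}|z|^l\le rq\,(1-|z|^b)\le rq\,(1-|z|^q)\le rq\,|1-xz^q| .$$
Also $1/(1-xz^q)$ has positive real part, because $|xz^q|<1$. Therefore
$$\operatorname{Re}\frac{z^b}{1-xz^q}=\operatorname{Re}\frac1{1-xz^q}-\operatorname{Re}\frac{1-z^b}{1-xz^q}\ge-rq .$$

Now take real parts in the identity. Since $z_0=1$, the term $t=0$ equals $\alpha^k/(1-x)$. By (3), the other terms together contribute at least $-rq$. ∎

## 5. Proof of Theorem 4

Set
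$$\beta=\alpha^k,\qquad\delta=\frac{\beta}{2rq},\qquad x=1-\delta,\qquad J=\Bigl\lceil\frac1\delta\ln\frac8\beta\Bigr\rceil,\qquad L=rqJ .$$
Let $P$ be any prime with $P\ge4L^2/\beta$, and let $X=\mathbb F_P^3$. Consider the $P^4$ lines
$$\{(u,\ c_1u+c_2,\ c_3u+c_4):u\in\mathbb F_P\},\qquad c_1,c_2,c_3,c_4\in\mathbb F_P .$$
Each has $P$ points, and any two share at most one point.

**The random family.** Independently for each line, do the following.

1. Choose an integer $j\ge0$ with probability $\delta x^j$.
2. Choose an array of length $b+qj$ with independent uniform entries from the line.
3. Keep the array if its entries are distinct, and discard it otherwise.

The kept arrays form an admissible family $\mathcal F$ with $|\mathcal F|\le P^4$.

**One profile and one line.** Fix a profile $h$ on $X$. Call a line *successful for $h$* if its array $e$ is kept and $W(h(e))>0$.

The restriction of $h$ to a line is a profile on that line. Since $0\le W\le1$, Lemma 6 shows that the array $e$ chosen in step 2 satisfies
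$$\Pr\bigl(W(h(e))>0\bigr)\ge\mathbb E\,W(h(e))\ge\delta\Bigl(\frac\beta\delta-rq\Bigr)=\frac\beta2 .$$

The probability that $j\ge J$ is $x^J\le e^{-\delta J}\le\beta/8$. If $j<J$, the array has $r(b+qj)\le L$ entries, so it has a repeated entry with probability at most $L^2/(2P)\le\beta/8$. Thus the array is discarded with probability at most $\beta/4$. Each line is therefore successful for $h$ with probability at least $\beta/4$.

**All profiles at once.** The choices on different lines are independent. By Chernoff's inequality, the probability that fewer than $\beta P^4/8$ lines are successful for $h$ is at most $\exp(-\beta P^4/32)$. There are at most $q^{rkP^3}$ profiles, so the probability that this happens for some profile is at most
$$\exp\Bigl(P^3\Bigl(rk\ln q-\frac{\beta P}{32}\Bigr)\Bigr). \tag{5}$$
Since $\alpha\le1/2$, we have $J\ge1/\beta\ge2^k\ge k$. Hence
$$\frac{\beta P}{32}\ge\frac{L^2}8\ge\frac{r^2q^2k^2}8>rk\ln q,$$
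and (5) is less than $1$.

We may therefore fix $\mathcal F$ so that, for **every** profile $h$, at least $\beta P^4/8$ words $e\in\mathcal F$ satisfy $W(h(e))>0$. In particular,
$$\beta P^4/8\le|\mathcal F|\le P^4. \tag{6}$$

**The graph.** Let $G=G(\mathcal F)$. Given vertex sets $V_1,\dots,V_k$, take the profile $h$ from Lemma 5. For this profile, $W(h(e))>0$ is exactly condition (1) for the vertex $e$. It holds for at least $\beta P^4/8\ge\alpha^k|\mathcal F|/8$ vertices, as required.

Finally, $L=O_{q,\alpha}(k/\beta)$. By Bertrand's postulate we may take $P=O_{q,\alpha}(k^2\beta^{-3})$, which gives $|\mathcal F|=O_{q,\alpha}(k^8\alpha^{-12k})$. By (6), larger primes give arbitrarily large graphs. ∎

## 6. Remarks

**A short proof of unboundedness alone.** Take an $r$-uniform hypergraph on $X$ in which any two edges share at most one point and whose chromatic number exceeds $q^{rk}$. Such hypergraphs exist by a theorem of Erdős and Hajnal [3]. Order each edge to obtain a word of length $b=1$.

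Any profile colours $X$ with at most $q^{rk}$ colours, so some word $e$ is monochromatic. Then $h(e)=0$ by (2). By Lemma 5, every partition of the resulting graph into $k$ classes has a vertex of degree $-2$ modulo $q$ in its own class. The weighted count in Lemma 6 is what gives a logarithmic lower bound whose coefficient does not depend on $q$.

**The order of growth.** It is an open problem whether, for each $q\ge3$, every $n$-vertex graph has a $q$-divisible set of size at least $c_qn$ for some $c_q>0$; see [4]. If so, repeatedly removing such sets gives $p_q(n)=O_q(\log n)$. Thus either Theorem 1 gives the correct order of growth of $p_q(n)$, or that problem also has a negative answer. We do not decide which.

## References

[1] P. Balister, E. Powierski, A. Scott and J. Tan, *Counting partitions of $G_{n,1/2}$ with degree congruence conditions*, Random Structures & Algorithms, doi:10.1002/rsa.21115; arXiv:2105.12612.

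[2] Y. Caro, I. Krasikov and Y. Roditty, *Zero-sum partition theorems for graphs*, Internat. J. Math. Math. Sci. 17 (1994), 697–702.

[3] P. Erdős and A. Hajnal, *On chromatic number of graphs and set-systems*, Acta Math. Acad. Sci. Hungar. 17 (1966), 61–99.

[4] A. Ferber, L. Hardiman and M. Krivelevich, *On subgraphs with degrees of prescribed residues in the random graph*, arXiv:2107.06977.

[5] G. Gutin, Y. Hao and Y. Zhou, *Weighted counting formula and $2n/21$ lower bound for induced subgraphs with prescribed degree parities*, arXiv:2607.16424.

[6] L. Lovász, *Combinatorial Problems and Exercises*, 2nd ed., North-Holland, 1993.

[7] A. D. Scott, *On induced subgraphs with all degrees odd*, Graphs Combin. 17 (2001), 539–553.
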